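\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbf T}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}
\title[Short proofs of rigidity and Sobolev estimates]{Short proofs of
rigidity for reflectionless Riesz measures and of Sobolev estimates on
Lipschitz graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
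Chen, Liu and Liu proved that, under upper and lower growth conditions,
a reflectionless measure for the $n$-dimensional Riesz transform with
finite orthogonal energy is supported on an $n$-plane. We prove this by
inserting one mean-zero test function into the definition and estimating
it pointwise. Their two flatness theorems then follow from one short lemma
on planar densities. We also give a new proof of their $H^s$ stability
theorem for the Riesz field of a graph. It uses no multilinear commutator
estimates and applies to every real $s>n/2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Fix integers $1\le n<d$, and write $m=d-n$ and $K(x)=x/|x|^{n+1}$ for
$x\in\R^d\setminus\{0\}$. A measure $\mu$ is reflectionless if $K*\mu$ is
constant with respect to $\mu$, in the weak sense of
Definition~\ref{def:refl}. The flat measures $c\mathcal H^n|_L$, with $L$
an affine $n$-plane, have this property. Whether there are others was
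asked by Jaye--Nazarov \cite[Question~1.2(b)]{JN} in the AD-regular class,
and by Tolsa \cite[Question~4.10]{TolsaICM} under polynomial growth.

Chen--Liu--Liu \cite{CLL} proved a support theorem for measures of finite
orthogonal energy, deduced flatness in two cases, and obtained a related
stability estimate. We give shorter proofs of all four results, which are
numbered here as in \cite{CLL}.

\subsection{Rigidity under finite orthogonal energy}
The growth conditions are
\begin{align}
 \mu(B(x,r))&\le A_0r^n\qquad(x\in\R^d,\ r>0),\label{eq:upper}\\
 \mu(B(O,r))&\ge a_0r^n\qquad(r\ge R_*),\label{eq:lower}
\end{align}
for some point $O$ and positive constants $A_0,a_0,R_*$.

\begin{theorem}\label{thm:support}
Let $P\subset\R^d$ be a linear subspace of dimension $n$, and let $\Pi$ be
the orthogonal projection onto $P^\perp$. If a reflectionless measure
$\mu$ satisfies \eqref{eq:upper}, \eqref{eq:lower} and
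\[
 \mathscr E_P^\perp(\mu):=\frac12\iint
 \frac{|\Pi(x-y)|^2}{|x-y|^{n+1}}\,d\mu(x)d\mu(y)<\infty,
\]
then $\supp\mu\subset b+P$ for some $b\in P^\perp$.
\end{theorem}

The proof in \cite{CLL} has two stages. A family of unit-mass bumps with
vanishing energy is first used to extend the weak identity to tests of
arbitrary mean. A truncated coordinate function is then inserted, and its
energy is controlled by an integrated variance bound and separate interior
and exterior estimates. We center the coordinate at its mean
\emph{weighted by the cutoff}. The test is then admissible as it stands,
so the first stage disappears. The energy estimate reduces to the
pointwise inequality \eqref{eq:pointwise}.

\subsection{Two classes of flat measures}

\begin{theorem}\label{thm:graph}
Let $\varphi:\R^n\to\R^m$ be a Lipschitz map with
\[
 [\varphi]_{1/2}^2:=\iint
 \frac{|\varphi(x)-\varphi(y)|^2}{|x-y|^{n+1}}\,dx\,dy<\infty.
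\]
Let $0<c_0\le a\le C_0$, with $a-a_\infty\in L^2(\R^n)$ for a constant
$a_\infty>0$, and let $\mu$ be the image of $a\,dx$ under
$x\mapsto(x,\varphi(x))$. If $\mu$ is reflectionless, then $\varphi$ is a
constant $b$ and $a=a_\infty$ a.e., so that
$\mu=a_\infty\mathcal H^n|_{\R^n\times\{b\}}$. Moreover $b=0$ when
$\varphi$ is square integrable or compactly supported.
\end{theorem}

\begin{theorem}\label{thm:exterior}
Let $L$ be an affine $n$-plane and $c>0$. A reflectionless measure that
satisfies \eqref{eq:upper} and agrees with $c\mathcal H^n|_L$ outside a
closed ball is equal to $c\mathcal H^n|_L$.
\end{theorem}

In both cases Theorem~\ref{thm:support} places the measure on a plane, and
Lemma~\ref{lem:plane} gives an equation for its density.

\subsection{Sobolev stability on graphs}
Put $\Delta_z\varphi(x)=\varphi(x)-\varphi(x-z)$. The normalized Riesz
field of the graph of $\varphi$, with parameter density $1+\rho$, is
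\begin{equation}\label{eq:T}
 \TT(\varphi,\rho)(x)=\lim_{\epsilon\downarrow0}\int_{|z|>\epsilon}
 \bigl[K(z,\Delta_z\varphi(x))(1+\rho(x-z))-K(z,0)\bigr]\,dz,
 \qquad x\in\R^n.
\end{equation}
Its components in $\R^n$ and $\R^m$ are the fields $\TT^\top$ and
$\TT^\perp$ of \cite{CLL}.

\begin{theorem}\label{thm:stability}
For each real $s>n/2$ there are $\varepsilon_s,C_s>0$, determined by
$n,m,s$, with the following property. Let
$\varphi\in H^{s+1}(\R^n;\R^m)$ and $\rho\in H^s(\R^n;\R)$ satisfy
$\|D\varphi\|_\infty+\|\rho\|_\infty\le\varepsilon_s$. Then
$1+\rho\ge1/2$, the field $\TT(\varphi,\rho)$ lies in $H^s$, and
\begin{align}
 \|D\varphi\|_{H^s}+\|\rho\|_{H^s}
 &\le C_s\|\TT(\varphi,\rho)\|_{H^s},\label{eq:stab}\\
 \|\varphi\|_{H^{s+1}}+\|\rho\|_{H^s}
 &\le C_s\bigl(\|\TT(\varphi,\rho)\|_{H^s}+\|\varphi\|_2\bigr).
 \label{eq:stab-full}
\end{align}
For $\varphi$ supported in a ball of radius $R$, the term $\|\varphi\|_2$
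may be dropped if the constant is allowed to depend on $R$.
\end{theorem}

This is proved for integer $s$ in \cite[Sections~5--7]{CLL}. There $\TT$
is expanded into Calder\'on commutators, which are differentiated $s$
times and estimated using Muscalu's multilinear theorem \cite{Muscalu},
multilinear interpolation and Gagliardo--Nirenberg inequalities. We
estimate $\TT$ only in $L^2$. The $H^s$ bound follows because a product of
$k$ functions of frequency at most $\lambda$ has frequency at most
$k\lambda$.

\subsection{Relation to earlier work and organization}
Testing with coordinate functions goes back to \cite[Section~10]{JN}.
The use of a centered coordinate, and the conclusion by means of the tail
of the energy, come from \cite[Section~3]{CLL}. Weighted means are a
standard device in Caccioppoli inequalities. Truncated normal coordinates
are also used as tests in the preprint \cite{OpenAI} on the David--Semmes
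problem, which also treats planar reflectionless measures in the
AD-regular class. The analytic continuation that ends our proof of
Theorem~\ref{thm:exterior} is the argument of \cite[Lemma~4.1]{CLL}.

Upper and lower $L^2$ bounds for the Riesz field of a graph are due to
Tolsa \cite{Tolsa2008}. Our proof of Theorem~\ref{thm:stability} combines
three classical devices: Meyer's telescoping sum for composition operators
\cite{Meyer}, Cauchy's estimates in a complex slope parameter, and the
integration by parts that lowers the order of a Calder\'on commutator, as
in \cite{DJ}. Beyond textbook analysis, it uses only the $L^2$ boundedness
of odd kernels on Lipschitz graphs (Theorem~\ref{thm:CMM}). The three
rigidity theorems do not need that result, and no result of \cite{CLL} or
\cite{OpenAI} is assumed.

Section~\ref{sec:prelim} contains the definitions.
Sections~\ref{sec:rigidity} and~\ref{sec:exterior} prove the rigidity
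theorems. Sections~\ref{sec:L2} and~\ref{sec:stability} are independent of
these two and prove Theorem~\ref{thm:stability}.

\section{Preliminaries}\label{sec:prelim}
This section recalls the weak identity and the standard facts about
singular integrals that we need.

\subsection{Growth and the weak identity}
Measures are positive Radon measures, $B_r=B(0,r)$, and $\Lip_c$ is the
space of Lipschitz functions with compact support. Fix a radial
$\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and
set $\chi_r=\chi(\cdot/r)$. We use the same symbols for the restrictions
to $\R^n=\R^n\times\{0\}$.

A measure satisfying \eqref{eq:upper} has no atoms, and
\begin{equation}\label{eq:growth}
 \int\frac{\min\{1,|x-y|/r\}^2}{|x-y|^{n+1}}\,d\mu(y)\le\frac Cr
 \qquad(x\in\R^d,\ r>0).
\end{equation}
Indeed, for $j\in\mathbb Z$ the annulus $2^jr\le|x-y|<2^{j+1}r$
contributes at most $C2^{-|j|}/r$.

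\begin{definition}[{\cite[Section~2.3]{JN}}]\label{def:refl}
A measure $\mu$ satisfying \eqref{eq:upper} is \emph{reflectionless} if
\begin{equation}\label{eq:refl}
 \lim_{k\to\infty}\iint K(x-y)
 \bigl[f(x)\chi_k(y)-f(y)\chi_k(x)\bigr]\,d\mu(x)d\mu(y)=0
\end{equation}
for every $f\in\Lip_c(\R^d)$ with $\int f\,d\mu=0$.
\end{definition}

For large $k$ we have $f=f\chi_k$, and therefore
\begin{equation}\label{eq:bracket}
 f(x)\chi_k(y)-f(y)\chi_k(x)=(f(x)-f(y))\chi_k(x)\chi_k(y).
\end{equation}
Thus the integrals converge absolutely by \eqref{eq:growth}. Since $f$ has
mean zero, $K*(f\mu)(x)=O(|x|^{-n-1})$ at infinity. The limit therefore
does not depend on the center of the cutoffs, and the definition is
invariant under rigid motions. The definition in \cite{CLL} also requires
the Riesz transform to be bounded on $L^2(\mu)$. We do not use this.

\subsection{Singular integrals on planes and graphs}
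On $\R^n$ let $\mathcal Rg(x)=\pv\int z|z|^{-n-1}g(x-z)\,dz$. For
$g\in L^2$ the truncations converge in $L^2$, and
\begin{equation}\label{eq:multiplier}
 \widehat{\mathcal Rg}(\xi)=-i\gamma\frac{\xi}{|\xi|}\widehat g(\xi),
 \qquad \gamma=\gamma(n)>0,
\end{equation}
where $\widehat g(\xi)=\int e^{-ix\cdot\xi}g(x)\,dx$; see \cite{Stein}.

The next theorem is the standard consequence of \cite{CMM} for Lipschitz
graphs; see \cite{CDM} and \cite[Part~I, Section~1.2]{DS}. Truncating in
the graph distance, as in \cite{DS}, changes the integral by at most a
multiple of the Hardy--Littlewood maximal function of $g$.

\begin{theorem}\label{thm:CMM}
Let $\kappa\in C^\infty(\R^{n+N}\setminus\{0\})$ be odd and homogeneous of
degree $-n$. There is a constant $C_\kappa$ such that
\[
 \Bigl\|\int_{|z|>\epsilon}\kappa(z,\Delta_zA(x))\,g(x-z)\,dz
 \Bigr\|_{L^2(dx)}\le C_\kappa\|g\|_2
\]
for all $1$-Lipschitz maps $A:\R^n\to\R^N$, all $\epsilon>0$ and all
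$g\in L^2(\R^n)$.
\end{theorem}

\section{Proof of Theorems~\ref{thm:support} and~\ref{thm:graph}:
One balanced test}\label{sec:rigidity}
We first show that each coordinate orthogonal to $P$ is constant on the
support. We then read off the equation for a planar density directly from
\eqref{eq:refl}.

\subsection{The support}
\begin{proof}[Proof of Theorem~\ref{thm:support}]
Take $O=0$ and let $d\omega=|x-y|^{-n-1}d\mu(x)d\mu(y)$. For a function
$u$ on $\R^d$ write
\[
 \nabla u(x,y)=u(x)-u(y),\qquad
 G_u(x)=\Bigl(\int\frac{|u(x)-u(y)|^2}{|x-y|^{n+1}}\,d\mu(y)\Bigr)^{1/2},
\]
so that $\|\nabla u\|_{L^2(\omega)}=\|G_u\|_{L^2(\mu)}$. Let
$h(x)=e\cdot x$ with $e\in P^\perp$. By hypothesis,
$\nabla h\in L^2(\omega)$. For $R\ge R_*$ put
\[
 f=\chi_R(h-c_R),\qquad
 c_R=\frac{\int h\chi_R\,d\mu}{\int\chi_R\,d\mu}.
\]
Then $f\in\Lip_c$ and $\int f\,d\mu=0$.

For $x\in B_{2R}$, Jensen's inequality and \eqref{eq:lower} give
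\[
 |h(x)-c_R|^2\le\frac1{a_0R^n}\int_{B_{2R}}|h(x)-h(y)|^2\,d\mu(y)
 \le CR\,G_h(x)^2,
\]
while $G_{\chi_R}(x)^2\le C/R$ by \eqref{eq:growth}. Since
$\nabla f=\chi_R(y)\nabla h+(h(x)-c_R)\nabla\chi_R$, we obtain
\begin{equation}\label{eq:pointwise}
 G_f\le G_h+|h-c_R|\,G_{\chi_R}\le CG_h\qquad\text{on }B_{2R},
\end{equation}
with $C$ independent of $R$. As $\nabla f$ vanishes unless $x$ or $y$ lies
in $B_{2R}$,
\[
 \|\nabla f\|_{L^2(\omega)}^2\le2\int_{B_{2R}}G_f^2\,d\mu
 \le C\|\nabla h\|_{L^2(\omega)}^2.
\]

In particular $\nabla h\,\nabla f\in L^1(\omega)$. By \eqref{eq:bracket}
and dominated convergence, the scalar product of \eqref{eq:refl} with $e$
reads $\int\nabla h\,\nabla f\,d\omega=0$. But $\nabla f=\nabla h$ on
$B_R\times B_R$, so
\[
 \int|\nabla h|^2\,d\omega
 =\int_{(B_R\times B_R)^c}\nabla h\,(\nabla h-\nabla f)\,d\omega
 \le C\|\nabla h\|_{L^2(\omega)}
 \Bigl(\int_{(B_R\times B_R)^c}|\nabla h|^2\,d\omega\Bigr)^{1/2}.
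\]
The right side tends to zero as $R\to\infty$. Hence $h$ is constant
$\mu$-a.e., and by continuity it is constant on $\supp\mu$. This holds for
all $e\in P^\perp$, so $\Pi$ is constant on $\supp\mu$.
\end{proof}

\subsection{The density}
\begin{lemma}\label{lem:plane}
Let $a\ge0$ be bounded on $\R^n$, with $\rho=a-c\in L^2$ for some $c>0$.
If $\mu=a\,dx$ is reflectionless, then $\mathcal R\rho=0$ a.e.\ on
$\{a>0\}$.
\end{lemma}
\begin{proof}
Restrict the integral in \eqref{eq:refl} to $|x-y|>\epsilon$, use the
oddness of $K$, and let $\epsilon\downarrow0$. The integral is then seen
to equal $2\int f\,\mathcal R(\chi_ka)\,d\mu$. Now
\[
 \mathcal R(\chi_ka)=\mathcal R(\chi_k\rho)+c\,(\mathcal R\chi)(\cdot/k).
\]
The first term tends to $\mathcal R\rho$ in $L^2$. The second tends to
zero locally uniformly, because $\mathcal R\chi$ is continuous and odd.
Thus the linear map $f\mapsto\int f\,\mathcal R\rho\,d\mu$ on $\Lip_c$
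vanishes whenever $\int f\,d\mu=0$, so it equals $v\int f\,d\mu$ for a
fixed $v\in\R^n$. This means that $\mathcal R\rho=v$ a.e.\ on $\{a>0\}$.
The complement $\{\rho=-c\}$ has finite measure and
$\mathcal R\rho\in L^2$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The map $x\mapsto(x,\varphi(x))$ is bi-Lipschitz, so \eqref{eq:upper} and
\eqref{eq:lower} hold. For $P=\R^n\times\{0\}$ we have
$\mathscr E_P^\perp(\mu)\le\frac12C_0^2[\varphi]_{1/2}^2$. The support of
$\mu$ is the whole graph, so Theorem~\ref{thm:support} gives
$\varphi\equiv b$. After a translation, Lemma~\ref{lem:plane} gives
$\mathcal R(a-a_\infty)=0$, and $a=a_\infty$ a.e.\ by
\eqref{eq:multiplier}. The last assertion holds because $\varphi$ is
constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:exterior}:
Measures that are flat outside a ball}\label{sec:exterior}
Here the density may vanish inside the ball, so Lemma~\ref{lem:plane} is
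applied only in the exterior. Analytic continuation of the Fourier
transform then determines the density inside.

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
After a rigid motion and an enlargement of the ball, we may assume that
$L=P=\R^n\times\{0\}$ and that the ball is $B=\overline B_{R_0}$. The
exterior part of $\mu$ gives \eqref{eq:lower}. For $x,y\in\supp\mu$ we
have $|\Pi(x-y)|\le\min\{|x-y|,2R_0\}$, and $\Pi(x-y)=0$ if neither point
is in $B$. Hence $\mathscr E_P^\perp(\mu)\le CR_0\mu(B)$ by
\eqref{eq:growth}. Theorem~\ref{thm:support} places $\supp\mu$ in a
translate of $P$, which must be $P$ itself.

By \eqref{eq:upper}, $\mu=a\,dx$ with $a$ bounded. The function $\rho=a-c$
vanishes outside $B$, and so does $\mathcal R\rho$ by
Lemma~\ref{lem:plane}. Both therefore have entire Fourier transforms. For
a unit vector $\theta\in\R^n$, \eqref{eq:multiplier} gives
\[
 i\theta\cdot\widehat{\mathcal R\rho}(t\theta)
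 =\gamma\operatorname{sgn}(t)\,\widehat\rho(t\theta)\qquad(t\ne0).
\]
By analytic continuation from $t>0$, the left side equals
$\gamma\widehat\rho(t\theta)$ for all $t$. Hence $\widehat\rho(t\theta)=0$
for $t<0$. Since $\theta$ is arbitrary, $\rho=0$.
\end{proof}

\section{The flat linearization and \texorpdfstring{$L^2$}{L2} estimates}
\label{sec:L2}
This section extends $\TT$ to complex data, locates the frequencies of its
Taylor coefficients, and proves three $L^2$ bounds. From now on $s>n/2$
is fixed, $C$ depends only on $n,m$, and $C_s$ depends only on $n,m,s$. A
function has \emph{frequency at most $\lambda$} if its Fourier transform
is supported in $\{|\xi|\le\lambda\}$.

\subsection{Complex data}
On the cone $\{(z,w)\in\R^n\times\CC^m:|w|<|z|\}$ define, with the
principal branch,
\[
 K(z,w)=(z,w)\bigl(|z|^2+w_1^2+\dots+w_m^2\bigr)^{-(n+1)/2}.
\]
This kernel is smooth, odd, homogeneous of degree $-n$, and holomorphic in
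$w$. For $|w|\le|z|/2$ and $l=0,1,2$ we have
$|\partial_w^lK|\le C|z|^{-n-l}$. We use \eqref{eq:T} on the convex set
\[
 \mathcal U=\bigl\{U=(\varphi,\rho)\in
 H^{s+1}(\R^n;\CC^m)\times H^s(\R^n;\CC):
 \|D\varphi\|_\infty\le\tfrac12,\ \|\rho\|_\infty\le\tfrac12\bigr\}.
\]
The even part in $z$ of the integrand in \eqref{eq:T} is
\[
 F_U(x,z)=\tfrac12\bigl[K(z,\Delta_z\varphi(x))(1+\rho(x-z))
 -K(z,-\Delta_{-z}\varphi(x))(1+\rho(x+z))\bigr].
\]
Fix $0<\alpha<\min\{1,s-n/2\}$. By Sobolev embedding, $\varphi$ is bounded
and $D\varphi,\rho\in C^\alpha$. In particular
$\Delta_z\varphi+\Delta_{-z}\varphi=O(|z|^{1+\alpha})$. The mean value
theorem in $w$ gives
\begin{equation}\label{eq:majorant}
\begin{aligned}
 |F_U(x,z)|&\le C_U|z|^{\alpha-n}&&(|z|\le1),\\
 \bigl|F_U(x,z)-\tfrac12K(z,0)(\rho(x-z)-\rho(x+z))\bigr|
 &\le C_U|z|^{-n-1}&&(|z|>1),
\end{aligned}
\end{equation}
where $C_U$ is bounded on bounded subsets of $H^{s+1}\times H^s$. Also,
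$K(z,0)$ is square integrable on $|z|>1$. Hence
$\TT(U)(x)=\int F_U(x,z)\,dz$ converges absolutely, with a bound
independent of $x$. By dominated convergence and Cauchy--Schwarz, it is
continuous in $U\in\mathcal U$ for each $x$.

Suppose that $\tau U\in\mathcal U$, where $\tau>0$. By
\eqref{eq:majorant}, the function $t\mapsto\TT(tU)(x)$ is continuous on
$|t|\le\tau$ and holomorphic inside. It vanishes at $t=0$, so
\begin{equation}\label{eq:Taylor}
 \TT(tU)(x)=\sum_{k\ge1}t^kP_k(U)(x)\qquad(|t|<\tau),
\end{equation}
and the coefficients may be computed under the integral sign. For fixed
$z$, the coefficient of $t^k$ in $F_{tU}(\cdot,z)$ is a homogeneous
polynomial of degree $k$ in translates of $\varphi$ and $\rho$.
Integration in $z$ preserves a bound on the frequency, as one sees by
pairing with a Schwartz function and using \eqref{eq:majorant} and
Fubini's theorem. Therefore
\begin{equation}\label{eq:frequency}
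 U\text{ has frequency at most }\lambda
 \quad\Longrightarrow\quad
 P_k(U)\text{ has frequency at most }k\lambda.
\end{equation}

The first coefficient is
\[
 P_1(U)=\Bigl(\mathcal R\rho,\
 \int\frac{\Delta_z\varphi+\Delta_{-z}\varphi}{2|z|^{n+1}}\,dz\Bigr).
\]
Its second component has the multiplier
$\int(1-\cos(z\cdot\xi))|z|^{-n-1}dz$, which is a positive multiple of
$|\xi|$ by rotation and scaling. Together with \eqref{eq:multiplier} this
gives
\begin{equation}\label{eq:linear}
 C^{-1}Z_s(U)\le\|P_1(U)\|_{H^s}\le CZ_s(U),\qquad
 Z_s(U):=\|D\varphi\|_{H^s}+\|\rho\|_{H^s}.
\end{equation}

\subsection{Three estimates}
\begin{lemma}\label{lem:L2}
Let $(\varphi,\rho),(\widetilde\varphi,\widetilde\rho)\in\mathcal U$. Then
\begin{align}
 \|\TT(\varphi,\rho)-\TT(\varphi,\widetilde\rho)\|_2
 &\le C\|\rho-\widetilde\rho\|_2,\label{eq:a}\\
 \|\TT(\varphi,0)\|_2&\le C\|D\varphi\|_2.\label{eq:b}
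\end{align}
If $\varphi,\widetilde\varphi,\rho$ have frequency at most $\lambda$, then
also
\begin{equation}\label{eq:c}
 \|\TT(\varphi,\rho)-\TT(\widetilde\varphi,\rho)\|_2
 \le C\lambda\|\varphi-\widetilde\varphi\|_2.
\end{equation}
\end{lemma}
\begin{proof}
Identify $\CC^m$ with $\R^{2m}$. Theorem~\ref{thm:CMM} applies, with
$A=\varphi$, to any smooth odd kernel of degree $-n$ on the cone. Indeed,
we may multiply the kernel by a smooth function of $|w|/|z|$ that is one
on $[0,\frac12]$ and zero on $[\frac34,\infty]$. Applying this to $K$ and
using Fatou's lemma gives \eqref{eq:a}.

For \eqref{eq:b}, define
\[
 M(z,w)=\int_0^1\bigl(K(z,tw)-K(z,0)\bigr)\frac{dt}t.
\]
This kernel is smooth, odd, homogeneous of degree $-n$ and holomorphic in
$w$. It satisfies $M(z,0)=0$ and $\partial_wM(z,w)\,w=K(z,w)-K(z,0)$. Fix
$x$, write $z=r\theta$ with $|\theta|=1$, and put
$q=\Delta_{r\theta}\varphi(x)/r$. Since
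$r\partial_rq=D\varphi(x-r\theta)\theta-q$, we have
\[
 K(\theta,q)-K(\theta,0)
 =\partial_wM(\theta,q)\,D\varphi(x-r\theta)\theta
 -r\partial_r\bigl[M(\theta,q)\bigr].
\]
Integrate against $d\theta\,dr/r$ over $r>\epsilon$. There is no boundary
term at infinity, where $q\to0$. The boundary term at $r=\epsilon$ tends
to $\int M(\theta,D\varphi(x)\theta)\,d\theta$, which is zero by oddness.
Thus
\[
 \TT(\varphi,0)(x)
 =\pv\int\partial_wM(z,\Delta_z\varphi(x))\,D\varphi(x-z)z\,dz.
\]
The kernels $z_i\partial_{w_l}M$ are odd and homogeneous of degree $-n$,
so \eqref{eq:b} follows from Theorem~\ref{thm:CMM} and Fatou's lemma.

For \eqref{eq:c}, put $\psi=\varphi-\widetilde\varphi$ and
$\eta(z)=\min\{1,\lambda|z|\}$. For $0\le t\le1$ let
$\Phi=\widetilde\varphi+t\psi$ and
\[
 \beta_z(x)=\partial_wK(z,\Delta_z\Phi(x))(1+\rho(x-z)).
\]
The fundamental theorem of calculus gives
\begin{equation}\label{eq:variation}
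 (F_{(\varphi,\rho)}-F_{(\widetilde\varphi,\rho)})(\cdot,z)
 =\frac12\int_0^1\bigl[(\beta_z-\beta_{-z})\Delta_z\psi
 +\beta_{-z}(\Delta_z\psi+\Delta_{-z}\psi)\bigr]\,dt.
\end{equation}
We have $|\beta_z|\le C|z|^{-n-1}$. Bernstein's inequality gives
$\|D^2\Phi\|_\infty+\|D\rho\|_\infty\le C\lambda$. Since $\partial_wK$ is
even, it follows that
\[
 |\beta_z-\beta_{-z}|
 \le C\frac{|\Delta_z\Phi+\Delta_{-z}\Phi|}{|z|^{n+2}}
 +C\frac{|\rho(x-z)-\rho(x+z)|}{|z|^{n+1}}\le C\lambda|z|^{-n}.
\]
Together these bounds give $|\beta_z-\beta_{-z}|\le C\eta(z)|z|^{-n-1}$.
By Plancherel's theorem,
\[
 \|\Delta_z\psi\|_2\le2\eta(z)\|\psi\|_2,\qquad
 \|\Delta_z\psi+\Delta_{-z}\psi\|_2\le4\eta(z)^2\|\psi\|_2.
\]
So \eqref{eq:variation} has $L^2$ norm at most
$C\eta(z)^2|z|^{-n-1}\|\psi\|_2$. Since
$\int\eta(z)^2|z|^{-n-1}dz=C\lambda$, Minkowski's inequality gives
\eqref{eq:c}.
\end{proof}

\section{Proof of Theorem~\ref{thm:stability}:
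The nonlinear terms}\label{sec:stability}
We apply Lemma~\ref{lem:L2} to consecutive frequency truncations of the
data and sum using \eqref{eq:frequency}. The resulting bound for the
nonlinear part is then absorbed into \eqref{eq:linear}.

\begin{proposition}\label{prop:remainder}
There is $\varepsilon_0\in(0,\frac14]$, depending only on $n$, such that
\[
 \|\TT(U)-P_1(U)\|_{H^s}\le C_s\delta Z_s(U)
\]
whenever $U=(\varphi,\rho)\in H^{s+1}\times H^s$ and
$\delta:=\|D\varphi\|_\infty+\|\rho\|_\infty\le\varepsilon_0$.
\end{proposition}
\begin{proof}
We may assume $\delta>0$, since otherwise $U=0$. Put $U_{-1}=0$, and
define $U_j=(\varphi_j,\rho_j)$ for $j\ge0$ by
$\widehat{U_j}=\chi_{2^j}\widehat U$. Then $U_j$ has frequency at most
$2^{j+1}$, and for $j\ge1$ the Fourier transform of $U_j-U_{j-1}$ vanishes
on $|\xi|<2^{j-1}$. By Plancherel's theorem, the numbers
$\nu_j=\|D(\varphi_j-\varphi_{j-1})\|_2+\|\rho_j-\rho_{j-1}\|_2$ satisfy
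\begin{equation}\label{eq:LP}
 \sum_{j\ge0}4^{js}\nu_j^2\le C_sZ_s(U)^2,\qquad
 2^{j+1}\|\varphi_j-\varphi_{j-1}\|_2\le4\nu_j\quad(j\ge1).
\end{equation}

Let $A_1\ge1$ be the $L^1(\R^n)$ norm of the inverse Fourier transform of
$\chi$. Set $\varepsilon_0=1/(4A_1)$ and $\tau=1/(2A_1\delta)\ge2$. Then
$tU_j\in\mathcal U$ for all complex $|t|\le\tau$, and
\[
 \|\TT(tU_j)-\TT(tU_{j-1})\|_2\le C\tau\nu_j.
\]
For $j=0$ this follows from \eqref{eq:a} and \eqref{eq:b}. For $j\ge1$ it
follows from \eqref{eq:a}, \eqref{eq:c} and \eqref{eq:LP}. Cauchy's
formula on $|t|=\tau$ and Minkowski's inequality now show that
\[
 g_{j,k}:=P_k(U_j)-P_k(U_{j-1})\qquad\text{satisfies}\qquad
 \|g_{j,k}\|_2\le C\tau^{1-k}\nu_j.
\]

By \eqref{eq:frequency}, $\widehat{g_{j,k}}(\xi)=0$ unless
$k2^{j+1}\ge|\xi|$. The sum of $4^{-js}$ over these indices $j\ge0$ is at
most $C_sk^{2s}(1+|\xi|^2)^{-s}$. Since $P_k(U_J)=\sum_{j=0}^Jg_{j,k}$,
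Cauchy--Schwarz gives
\[
 (1+|\xi|^2)^s\bigl|\widehat{P_k(U_J)}(\xi)\bigr|^2
 \le C_sk^{2s}\sum_{j\ge0}4^{js}|\widehat{g_{j,k}}(\xi)|^2.
\]
Integrating and using \eqref{eq:LP}, we get
$\|P_k(U_J)\|_{H^s}\le C_sk^s\tau^{1-k}Z_s(U)$. Hence, by
\eqref{eq:Taylor} at $t=1$,
\[
 \|\TT(U_J)-P_1(U_J)\|_{H^s}
 \le\frac{C_s}{\tau}Z_s(U)\sum_{k\ge2}k^s2^{2-k}\le C_s\delta Z_s(U).
\]

As $J\to\infty$ we have $U_J\to U$ in $\mathcal U$. Thus
$\TT(U_J)\to\TT(U)$ pointwise, and $P_1(U_J)\to P_1(U)$ in $H^s$, hence
uniformly. A bounded sequence in $H^s$ that converges pointwise converges
weakly to the same limit, so the estimate passes to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Take $\varepsilon_s\le\varepsilon_0$, so that $1+\rho\ge1/2$. By
\eqref{eq:linear} and Proposition~\ref{prop:remainder}, $\TT(U)\in H^s$
and
\[
 Z_s(U)\le C\|P_1(U)\|_{H^s}
 \le C\|\TT(U)\|_{H^s}+C_s\varepsilon_sZ_s(U).
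\]
Choosing $C_s\varepsilon_s\le1/2$ proves \eqref{eq:stab}. The inequality
$\|\varphi\|_{H^{s+1}}\le C_s(\|\varphi\|_2+\|D\varphi\|_{H^s})$ then gives
\eqref{eq:stab-full}. If $\varphi$ is supported in a ball of radius $R$,
Poincar\'e's inequality $\|\varphi\|_2\le CR\|D\varphi\|_2$ and
\eqref{eq:stab} remove the term $\|\varphi\|_2$.
\end{proof}

\end{document}
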